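\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\one}{\mathbf 1}
\newcommand{\mH}{\mathcal H}
\newcommand{\mR}{\mathcal R}
\newcommand{\mD}{\mathcal D}
\newcommand{\mK}{\mathcal K}
\newcommand{\mT}{\mathcal T}
\newcommand{\mV}{\mathcal V}
\newcommand{\mI}{\mathcal I}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The massless Dirac equation with a bounded potential]{The massless Dirac equation with a bounded potential: Dispersive estimates with the free loss of derivatives}
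\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q41, 35L40, 35B45}

\begin{document}

\begin{abstract}
We prove that the three dimensional massless Dirac evolution with a large, decaying, merely measurable bounded potential decays like $|t|^{-1}$ from $L^1$ to $L^\infty$ with $2+\epsilon$ derivatives on the data, whether or not zero is an eigenvalue. Two derivatives are necessary even for the free equation. The previous bound required $3+\epsilon$ derivatives and a continuous potential. For time-dependent and non-self-adjoint potentials, we show that local energy decay implies a dispersive estimate with the same total number of derivatives. On bounded time intervals, boundedness of the potential is the only hypothesis needed. The proofs rest on a weighted $L^2$ estimate for the free equation between two light cones, obtained from conformal invariance.
\end{abstract}

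\maketitle

\section{Introduction}

We study the massless Dirac equation
\begin{equation}\label{eq:dirac}
 i\partial_t\psi=(D_0+V)\psi,\qquad D_0=-i\alpha\cdot\nabla ,
\end{equation}
for $\psi:\R\times\R^3\to\C^N$. The Hermitian $N\times N$ matrices $\alpha_1,\alpha_2,\alpha_3$ satisfy $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk}$, so that $D_0^2=-\Delta$, and $V$ is a bounded measurable matrix-valued function. For every $\epsilon>0$ the free evolution obeys
\begin{equation}\label{eq:free}
 \|e^{-itD_0}\la D_0\ra^{-2-\epsilon}\|_{L^1\to L^\infty}\les |t|^{-1}.
\end{equation}
The number $2$ cannot be lowered, because at time $t=1$ the part of the kernel at frequency $1/h$ has size $h^{-2}$. Our aim is to prove \eqref{eq:free} for the perturbed equation, with the same exponent and with no smoothness of the potential.

We write $\la x\ra=(1+|x|^2)^{1/2}$ and $L^{p,\gamma}=\{f:\la x\ra^\gamma f\in L^p\}$. Unlabeled norms are $L^2$ norms or operator norms on $L^2$. When $V=V(x)$ is self-adjoint we put $\mH=D_0+V$, denote by $P_{ac}$ the projection onto its absolutely continuous subspace, and call zero \emph{regular} if it is not an eigenvalue of $\mH$.

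\begin{theorem}\label{thm:main}
Let $\alpha_j$ be the standard $4\times4$ Dirac matrices, and let $V=V(x)$ be measurable and self-adjoint with $|V(x)|\les\la x\ra^{-\delta}$. Fix $\epsilon>0$.
\begin{enumerate}[i)]
\item If zero is regular and $\delta>2$, then $P_{ac}=1$, and for every $0\le\gamma<1$,
\[
 \|e^{-it\mH}\la\mH\ra^{-2-\epsilon}\|_{L^{1,\gamma}\to L^{\infty,-\gamma}}\les |t|^{-1}\la t\ra^{-\gamma}.
\]
\item If zero is not regular and $\delta>3$, then
\[
 \|e^{-it\mH}P_{ac}\la\mH\ra^{-2-\epsilon}\|_{L^1\to L^\infty}\les|t|^{-1}.
\]
\end{enumerate}
\end{theorem}

The mechanism behind this theorem uses neither self-adjointness nor time independence. For $V\in L^\infty(\R^{1+3})$ let $U(t,s)$ be the propagator of \eqref{eq:dirac}, and let
\[
 \mR_VF(t)=\int_{-\infty}^tU(t,s)F(s)\,ds
\]
be the forward solution of $(\partial_t+\alpha\cdot\nabla+iV)\psi=F$. We say that \emph{local energy decay} holds if
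\begin{equation}\label{eq:LED}
 \|\la x\ra^{-\delta/2}\mR_VF\|_{L^2(\R^4)}\le C_0\|\la x\ra^{\delta/2}F\|_{L^2(\R^4)}
\end{equation}
for all compactly supported $F\in L^2(\R^4)$. A time-dependent potential does not preserve frequencies, so in the next two results the derivatives are shared between the data and the solution. Both results hold for any $N$.

\begin{theorem}\label{thm:time}
Let $V(t,x)$ be measurable, not necessarily self-adjoint, with $|V(t,x)|\le M\la x\ra^{-\delta}$ for some $\delta>2$. If \eqref{eq:LED} holds, then for $\epsilon>0$, $0\le\gamma<1$ and $t>s$,
\[
 \|\la\nabla\ra^{-1-\epsilon}U(t,s)\la\nabla\ra^{-1-\epsilon}\|_{L^{1,\gamma}\to L^{\infty,-\gamma}}
 \le C(t-s)^{-1}\la t-s\ra^{-\gamma}.
\]
The constant depends on $V$ only through $M$, $\delta$ and $C_0$.
\end{theorem}

Local energy decay holds when $M$ is small, when $V$ is suitably dissipative, and under the hypotheses of Theorem~\ref{thm:main}~i); see Lemma~\ref{lem:examples} and Corollary~\ref{cor:LAP}. On bounded time intervals we need no decay at all, so a mass term may be included in $V$.

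\begin{theorem}\label{thm:local}
If $V\in L^\infty(\R^{1+3})$, $\epsilon>0$ and $0<t-s\le T$, then
\[
 \|\la\nabla\ra^{-1-\epsilon}U(t,s)\la\nabla\ra^{-1-\epsilon}\|_{L^1\to L^\infty}\le C(t-s)^{-1},
\]
where $C$ depends on $V$ only through $\|V\|_\infty$.
\end{theorem}

\begin{corollary}\label{cor:wave}
Let $b,c$ be bounded measurable functions on $\R^{1+3}$, and let $u$ solve $\partial_t^2u-\Delta u=b\cdot\nabla_{t,x}u+cu$ with $u(0)=0$ and $\partial_tu(0)=f$. Then, for $\epsilon>0$ and $0<t\le T$,
\[
 \|\la\nabla\ra^{-\epsilon}u(t)\|_{L^\infty}\les t^{-1}\|\la\nabla\ra^{1+\epsilon}f\|_{L^1}.
\]
\end{corollary}

We do not decide whether $\epsilon$ can be removed, and we do not claim that the conditions on $\delta$ are optimal.

The closest earlier work is that of Green, Lane, Lyons, Ravishankar and Shaw \cite{GLLRS}. For continuous self-adjoint potentials with $\delta>3$, they proved that $e^{-it\mH}P_{ac}\la\mH\ra^{-3-\epsilon}$ decays like $\la t\ra^{-1}$ from $L^1$ to $L^\infty$, with or without a zero eigenvalue. They also proved weighted bounds, which in the regular case require $\delta>3+2\gamma$. Three derivatives are needed for a bound that stays finite at $t=0$, but for the decay rate they are one more than in \eqref{eq:free}. Theorem~\ref{thm:main} removes this extra derivative and the continuity hypothesis. Its part ii) uses their low energy estimate. The rest of this paper is independent of \cite{GLLRS}.

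Before that, D'Ancona and Fanelli \cite{DF} obtained $|t|^{-1}$ decay for small potentials and data in weighted $L^2$ spaces. They used three derivatives when $V$ is differentiable and four when it is not. For the related magnetic wave equation they conjectured that the number of derivatives should be that of the free equation. Threshold effects for Dirac operators are analyzed in \cite{EGT,EGG2}, and Strichartz estimates for large continuous potentials are proved in \cite{EGG}. For the three dimensional Schr\"odinger and wave equations, it is known that scalar potentials need no smoothness \cite{RS,BG}. A potential in \eqref{eq:dirac}, however, is a perturbation of the same order as a magnetic potential. For magnetic Schr\"odinger operators, the $L^1\to L^\infty$ bound of Beceanu and Kwon \cite{BK} assumes four derivatives of the potential. Theorem~\ref{thm:time} is a pointwise counterpart of the principle that local energy decay implies Strichartz estimates \cite{RS,MT}.

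Here is the idea of the proof. At frequency $1/h$, the kernel of the evolution is a pairing of two waves. One is emitted at a point $P$ of space-time, and the other travels backward from a point $Q$. Each is concentrated within distance $h$ of a light cone and has $L^2$ norm $h^{-3/2}$, so unweighted $L^2$ bounds give $h^{-3}$. We introduce a weight $w$ which is of size $h^{a/2}$ on the first wave and $h^{-a/2}$ on the second. We show that the free solution operator is bounded with this weight for every $a<1$. Multiplication by $V$ commutes with $w$, so the bound passes to the perturbed equation however rough $V$ is. The pairing is then $O(h^{a-3})$.

The weighted bound comes from the conformal equivalence of the region between the cones with $\R\times\HH^3$. This equivalence is familiar in physics \cite{CHM}. For a single cone, hyperbolic space was used by Tataru \cite{Tat} to prove the weighted Strichartz estimates of Georgiev, Lindblad and Sogge \cite{GLS}.

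Section~\ref{sec:free} proves the weighted estimate for the free equation, and Section~\ref{sec:pert} extends it to the perturbed equation. Section~\ref{sec:time} deduces Theorems~\ref{thm:time} and \ref{thm:local} and Corollary~\ref{cor:wave}. Section~\ref{sec:LAP} establishes a limiting absorption principle for discontinuous potentials. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:reg} and \ref{sec:eval}.

\section{Free Dirac estimates between two light cones}\label{sec:free}

Points of space-time are written $X=(s,z)$, and we put
\[
 q(X)=s^2-|z|^2,\qquad \Gamma(X)=s+\alpha\cdot z .
\]
Let $U_0(s)=e^{-isD_0}$, and let $\mR$ denote $\mR_V$ for $V=0$. We have $U_0(s)=(\partial_s-\alpha\cdot\nabla)\sin(s|\nabla|)/|\nabla|$, and the forward fundamental solution of the wave equation is $\frac1{2\pi}\one_{s>0}\delta_0(q)$. Hence, off the diagonal, $\mR$ has kernel
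\begin{equation}\label{eq:kernel}
 \mR(X,X')=\frac1\pi\,\one_{s>s'}\,\Gamma(X-X')\,\delta_0'\big(q(X-X')\big).
\end{equation}
This kernel is supported on $|z-z'|=s-s'$, which is Huygens' principle.

Let $Q$ lie in the open forward light cone of $P$. The \emph{diamond} $\mD$ with tips $P$ and $Q$ is the intersection of the open forward cone of $P$ with the open backward cone of $Q$. For $0\le a<1$ and $X\in\mD$, define
\begin{equation}\label{eq:weight}
 \sigma(X)=\frac12\log\frac{q(X-P)}{q(Q-X)},\qquad w(X)=e^{a\sigma(X)}.
\end{equation}
The function $\sigma$ increases along future directed timelike and null lines. Functions on a subset of $\R^4$ are always extended by zero. The following estimate is the basis of the paper.

\begin{prop}\label{prop:key}
There is an absolute constant $C$ such that, for every diamond $\mD$ and all measurable $E,E'\subset\mD$ with $\operatorname{diam}(E\cup E')\le\ell$,
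\[
 \|\one_E\,w\,\mR\,w^{-1}\one_{E'}\|\le\frac{C\ell}{1-a}.
\]
\end{prop}

For integers $j$ put $\mD_j=\{X\in\mD:j<\sigma(X)<j+1\}$. When $j\ge k+2$, let $\mK_{jk}$ be the operator from $C_c^\infty(\mD_k)$ to functions on $\mD_j$ with the scalar kernel $\frac1\pi\delta_0'(q(X-X'))$.

\begin{lemma}\label{lem:K}
For $j\ge k+2$ we have $\|\mK_{jk}\|_{L^2(\mD_k)\to L^2(\mD_j)}\le1/\sinh(j-k-1)$.
\end{lemma}

\begin{proof}
The kernel is Poincar\'e invariant and homogeneous of degree $-4$. Poincar\'e transformations and dilations therefore preserve the norm in question. They also preserve $\sigma$, so we may assume $P=(-1,0)$ and $Q=(1,0)$.

Realize $\HH^3$ as $\{(\xi_0,\xi):\xi_0=(1+|\xi|^2)^{1/2}\}$. Its distance function $d$ satisfies $\cosh d=\xi_0\xi_0'-\xi\cdot\xi'$. We parametrize $\mD$ by $\R\times\HH^3$ through
\[
 X=\Omega\,(\sinh\sigma,\xi),\qquad \Omega=(\cosh\sigma+\xi_0)^{-1}.
\]
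Direct computation gives
\[
 q(X-P)=2e^{\sigma}\Omega,\qquad q(Q-X)=2e^{-\sigma}\Omega,\qquad q(X)=\Omega(\cosh\sigma-\xi_0).
\]
The first two formulas show that the coordinate $\sigma$ agrees with \eqref{eq:weight}. The third gives
\begin{equation}\label{eq:conformal}
 q(X-X')=2\Omega\Omega'\big(\cosh(\sigma-\sigma')-\cosh d\big).
\end{equation}
Letting $X'\to X$ shows that the Minkowski metric is $\Omega^2(d\sigma^2-g_{\HH^3})$. Thus $F\mapsto\Omega^2F$ is unitary from $L^2(\mD)$ to $L^2(\R\times\HH^3)$.

Let $L=(-\Delta_{\HH^3}-1)^{1/2}$, which is self-adjoint. Kirchhoff's formula on $\HH^3$ (see \cite[Chapter 8]{Tay}) states that $\sin(\rho L)/L$ is $\sinh\rho$ times the average over the sphere of radius $\rho>0$. Equivalently,
\[
 \frac{\sin\rho L}{L}\Phi=\frac1{4\pi}\int_{\HH^3}\delta_0(\cosh\rho-\cosh d)\,\Phi .
\]
Differentiating in $\rho$, we get
\[
 \frac{\cos\rho L}{\sinh\rho}\Phi=\frac1{4\pi}\int_{\HH^3}\delta_0'(\cosh\rho-\cosh d)\,\Phi .
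\]
Since $\delta_0'$ is homogeneous of degree $-2$, this and \eqref{eq:conformal} yield
\[
 (\Omega^2\mK_{jk}F)(\sigma)=\int_k^{k+1}\frac{\cos((\sigma-\sigma')L)}{\sinh(\sigma-\sigma')}\,(\Omega^2F)(\sigma')\,d\sigma' .
\]
The claim follows because $\|\cos\rho L\|\le1$ and $\sigma-\sigma'>j-k-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Put $\mR_{jk}=\one_{E\cap\mD_j}\mR\one_{E'\cap\mD_k}$. By the monotonicity of $\sigma$, we have $\mR_{jk}=0$ for $j<k$. Since $U_0$ is unitary and $E\cup E'$ lies in a time interval of length $\ell$, we always have $\|\mR_{jk}\|\le\ell$.

Let $j\ge k+2$. Null separated points $X\in\mD_j$ and $X'\in\mD_k$ satisfy $s>s'$, so the cut-off in \eqref{eq:kernel} may be dropped. Fix $Z\in E$ and let $\Gamma_Z$ be multiplication by $\Gamma(X-Z)$. As $\Gamma$ is linear,
\[
 \mR_{jk}=\one_{E\cap\mD_j}\big(\Gamma_Z\mK_{jk}-\mK_{jk}\Gamma_Z\big)\one_{E'\cap\mD_k}.
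\]
On $E\cup E'$ we have $|\Gamma_Z|\le2\ell$. Lemma~\ref{lem:K} now gives $\|\mR_{jk}\|\les\ell e^{-(j-k)}$, and this bound holds for all $j\ge k$. Since $w\approx e^{aj}$ on $\mD_j$, the proposition follows from Young's inequality and $\sum_{m\ge0}e^{-(1-a)m}\les(1-a)^{-1}$.
\end{proof}

From now on constants may depend on $a$. Let $B_R$ be the cylinder $\{|z|<R\}$. For a time interval $I$, we write $\one_I$ for the indicator function of $\{s\in I\}$.

\begin{corollary}\label{cor:blocks}
Let $A=\la z\ra^{-\delta/2}$ with $\delta>2$, and let $R\ge1$. The following bounds hold on $L^2(\mD)$, uniformly in $\mD$:
\begin{gather}
 \|\one_Iw\mR w^{-1}\one_I\|\les|I|,\label{eq:short}\\
 \|wA\mR Aw^{-1}\|\les1,\qquad
 \|w(A\mR A-\one_{B_R}A\mR A\one_{B_R})w^{-1}\|\les R^{1-\delta/2}.\label{eq:tail}
\end{gather}
\end{corollary}

\begin{proof}
For \eqref{eq:short}, cut space into cubes of side $|I|$. Each cube interacts with boundedly many others, and Proposition~\ref{prop:key} applies to each pair.

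For \eqref{eq:tail}, let $E_0=B_1$ and $E_j=B_{2^j}\setminus B_{2^{j-1}}$. Given $j$ and $k$, cut the time axis into intervals of length $2^{\max(j,k)}$. By Huygens' principle, each interval interacts with boundedly many others under $\one_{E_j}\mR\one_{E_k}$. Proposition~\ref{prop:key} then gives
\[
 \|\one_{E_j}wA\mR Aw^{-1}\one_{E_k}\|\les2^{\max(j,k)}2^{-\delta(j+k)/2}.
\]
Summing over $j$ and $k$ proves \eqref{eq:tail}.
\end{proof}

Finally we record the size of a free wave. For $0<h\le1$, an \emph{$h$-bump at $y$} is a $C^1$ function $f$ supported in $\{|z-y|\le h\}$ with $|f|+h|\nabla f|\le h^{-3}$. For such $f$,
\begin{equation}\label{eq:bump}
 |U_0(s)f(z)|\les h^{-2}(h+|s|)^{-1}\,\one_{\{||z-y|-|s||\le h\}} .
\end{equation}
Indeed, by Kirchhoff's formula the left side is bounded by a multiple of the average of $|f|+|s||\nabla f|$ over the sphere of radius $|s|$ about $z$. The support of $f$ occupies a fraction $O(\min(1,h^2/s^2))$ of that sphere.

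\section{Weighted estimates for the perturbed evolution}\label{sec:pert}

We call $\Sigma\subset\R^4$ \emph{causally convex} if it contains every point that lies both in the closed forward cone of a point of $\Sigma$ and in the closed backward cone of a point of $\Sigma$. We treat two settings at once.
\begin{itemize}
\item[(L)] $|V|\le M$, and $\mD$ lies in a time interval of length $T$. Here we put $A=1$.
\item[(G)] $V$ satisfies the hypotheses of Theorem~\ref{thm:time}, and $\mD$ is arbitrary. Here we put $A=\la z\ra^{-\delta/2}$.
\end{itemize}

\begin{prop}\label{prop:pert}
Assume {\rm(L)} or {\rm(G)}. Let $\Sigma$ be a causally convex open set whose closure lies in $\mD$. If $\psi,\psi^0\in L^2(\Sigma)$ satisfy $\psi=\psi^0-i\mR(V\psi)$ on $\Sigma$, then
\[
 \|wA\psi\|_{L^2(\Sigma)}\le C\|wA\psi^0\|_{L^2(\Sigma)}.
\]
The constant depends only on $a,M,T$ in case {\rm(L)}, and only on $a,M,\delta,C_0$ in case {\rm(G)}.
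\end{prop}

Both $w$ and $w^{-1}$ are bounded on $\Sigma$, so all norms below are finite. Put $\mV=A^{-2}V$, so that $|\mV|\le M$, and put $\mT=A\mR A$. For a time interval $I$, let $\Sigma_I=\Sigma\cap\{s\in I\}$ and $\mT_I=\one_{\Sigma_I}\mT\one_{\Sigma_I}$. We say that $I$ is \emph{$K$-good} if
\begin{equation}\label{eq:good}
 \|w\Phi\|\le K\|w(1+i\mT_I\mV)\Phi\|\qquad\text{for all }\Phi\in L^2(\Sigma_I).
\end{equation}
By \eqref{eq:short}, there is $\ell_0=\ell_0(a,M)>0$ such that every interval of length at most $\ell_0$ is $2$-good.

In case (G), long intervals are also good if they avoid the two times at which the boundary cones of $\mD$ cross the axis $z=0$. Write $P=(t_P,y)$ and $Q=(t_Q,x)$. These times are $s_P=t_P+|y|$ and $s_Q=t_Q-|x|$.

\begin{lemma}\label{lem:long}
Assume {\rm(G)}. There is $L=L(a,M,\delta,C_0)$ such that every interval at distance at least $L$ from $\{s_P,s_Q\}$ is $2(1+C_0M)$-good.
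\end{lemma}

\begin{proof}
Let $\mT_I^V=\one_{\Sigma_I}A\mR_VA\one_{\Sigma_I}$. By \eqref{eq:LED}, its norm is at most $C_0$. Duhamel's formula gives $\mR_V=\mR-i\mR_VV\mR$. Both $\mR$ and $\mR_V$ propagate with speed at most one, and $\Sigma_I$ is causally convex. Therefore
\[
 \one_{\Sigma_I}\mR_VV\mR\one_{\Sigma_I}=\one_{\Sigma_I}\mR_V\one_{\Sigma_I}V\mR\one_{\Sigma_I}.
\]
It follows that $(1-i\mT_I^V\mV)(1+i\mT_I\mV)=1$ on $L^2(\Sigma_I)$. Applying this identity to $w\Phi$, we get
\[
 \|w\Phi\|\le(1+C_0M)\Big(\|w(1+i\mT_I\mV)\Phi\|+M\|w\mT_Iw^{-1}-\mT_I\|\,\|w\Phi\|\Big).
\]
It remains to make $\|w\mT_Iw^{-1}-\mT_I\|$ small.

Let $R\ge1$, $L\ge2R$ and $\mT_{I,R}=\one_{B_R}\mT_I\one_{B_R}$. By \eqref{eq:tail}, used with the given $a$ and with $a=0$, replacing $\mT_I$ by $\mT_{I,R}$ produces an error $O(R^{1-\delta/2})$.

A point of $\mD\cap B_R$ satisfies $s_P-R<s<s_Q+R$. Hence either $\mT_{I,R}=0$, or $I\subset[s_P+L,s_Q-L]$. In the second case, every point of $B_R$ with $s\in I$ lies in $\mD$ and satisfies
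\[
 |\nabla_X\log q(X-P)|\les\frac1{s-t_P-|z-y|}\le\frac1{L-R}.
\]
The same bound holds for $\log q(Q-X)$, so $|\nabla\sigma|\les1/L$ on this part of $B_R$.

Cut $I$ into intervals of length $R$, allowing shorter ones at the ends. By Huygens' principle, $\mT_{I,R}$ only connects intervals at distance at most $2R$, and each resulting block has norm $O(R)$. On the sets involved in one block, $w$ equals a constant times $1+O(R/L)$. Altogether,
\[
 \|w\mT_Iw^{-1}-\mT_I\|\les R^{1-\delta/2}+R^2/L .
\]
We choose $R$ large and then $L$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pert}]
We cover the time projection of $\Sigma$ by consecutive $K$-good intervals $I_1,\dots,I_m$, with $m$ and $K$ bounded in terms of the stated parameters. In case (L), we use intervals of length $\ell_0$. In case (G), we use intervals of length at most $\ell_0$ within distance $L$ of $s_P$ and $s_Q$. What remains consists of at most three intervals, to which Lemma~\ref{lem:long} applies.

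Let $\Phi_k=\one_{\Sigma_{I_k}}A\psi$. On $\Sigma_{I_k}$ the equation reads
\[
 (1+i\mT_{I_k}\mV)\Phi_k=A\psi^0-i\mT\mV(\Phi_1+\dots+\Phi_{k-1}).
\]
By Corollary~\ref{cor:blocks}, $w\mT w^{-1}$ is bounded on $L^2(\mD)$ in both cases. Thus \eqref{eq:good} gives
\[
 \|w\Phi_k\|\les\|wA\psi^0\|+\sum_{j<k}\|w\Phi_j\|,
\]
and the proposition follows by induction on $k$.
\end{proof}

We close this section with two sufficient conditions for local energy decay.

\begin{lemma}\label{lem:examples}
Let $A=\la z\ra^{-\delta/2}$ with $\delta>2$, and let $|V|\le MA^2$. Then \eqref{eq:LED} holds if $M$ is small enough. It holds with $C_0=1/\zeta$ if $V=V_1-i\zeta A^2$ with $V_1$ self-adjoint and $\zeta>0$.
\end{lemma}

\begin{proof}
Taking $a=0$ in \eqref{eq:tail} and letting $\mD$ exhaust $\R^4$ shows that $A\mR A$ is bounded. The first claim follows by a Neumann series. For the second, $\psi=\mR_VF$ satisfies
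\[
 \tfrac{d}{ds}\|\psi(s)\|^2=-2\zeta\|A\psi(s)\|^2+2\Re\la F(s),\psi(s)\ra .
\]
Integrating in $s$ and applying the Cauchy--Schwarz inequality gives $\zeta\|A\psi\|\le\|A^{-1}F\|$.
\end{proof}

\section{Dispersive bounds for time-dependent potentials}\label{sec:time}

Theorems~\ref{thm:time} and \ref{thm:local} will follow from an estimate for bumps. The hypotheses are invariant under time translation, so we take the initial time to be zero.

\begin{prop}\label{prop:bumps}
Let $f$ be an $h_1$-bump at $y$, let $g$ be an $h_2$-bump at $x$, and fix $\epsilon>0$ and $0\le\gamma<1$. Under the hypotheses of Theorem~\ref{thm:time}, for all $t\ge0$,
\begin{equation}\label{eq:bumps}
 |\la U(t,0)f,g\ra|\le C\,\frac{(h_1h_2)^{-1-\epsilon}}{h_1+h_2+t}\Big(\frac{\la x-y\ra}{\la t\ra}\Big)^{\gamma}.
\end{equation}
The constant depends on $V$ only through $M,\delta,C_0$. If $V$ is only assumed bounded, then \eqref{eq:bumps} holds with $\gamma=0$ for $0\le t\le T$, with a constant depending on $V$ only through $\|V\|_\infty$.
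\end{prop}

We first estimate the spatial integral that arises. Put $r_x=|z-x|$, $r_y=|z-y|$ and $d=|x-y|$. For $B\subset\R^3$ and $\tau>0$, define
\[
 \mI_B(\tau;y,x)=\int_{B\cap\{r_x+r_y<\tau\}}r_y^{a-2}\big((\tau-r_y)^2-r_x^2\big)^{-a}\,dz .
\]

\begin{lemma}\label{lem:integrals}
Let $\frac12\le a<1$ and $B=\{|z|<R\}$ with $R\ge1$. Then
\begin{align}
 \mI_{\R^3}&\les\tau^{1-a},\label{eq:I1}\\
 \mI_B&\les R^{1+a}\tau^{-2a}\qquad\text{if }d\le\tfrac45\tau,\label{eq:I2}\\
 \mI_B&\les R^{3-2a}\,d^{-1}\big(\la x\ra/\la y\ra\big)^{1-a}.\label{eq:I3}
\end{align}
\end{lemma}

\begin{proof}
We may assume $d<\tau$, since otherwise the domain is empty. Write $z=y+r\omega$, and let $\theta$ be the angle between $\omega$ and $x-y$. Then
\[
 (\tau-r)^2-r_x^2=(\tau^2-d^2)\Big(1-\frac r{r_*}\Big),\qquad r_*=\frac{\tau^2-d^2}{2(\tau-d\cos\theta)},
\]
and so
\begin{equation}\label{eq:polar}
 \mI_B=(\tau^2-d^2)^{-a}\int_{S^2}\int_0^{r_*}\one_B\,r^a\Big(1-\frac r{r_*}\Big)^{-a}dr\,d\omega .
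\end{equation}
The inner integral is $O(r_*^{1+a})$ for any set $B$. Hence
\[
 \mI_{\R^3}\les(\tau^2-d^2)\int_{S^2}\frac{d\omega}{(\tau-d\cos\theta)^{1+a}}\les\frac{\tau^2-d^2}{\tau(\tau-d)^a}\les\tau^{1-a},
\]
which is \eqref{eq:I1}.

Suppose that $d\le\frac45\tau$. Then $\tau^2-d^2\approx\tau^2$ and $\tau/10\le r_*\le\tau$. If $R\ge\tau/100$, then \eqref{eq:I2} follows from \eqref{eq:I1}. So let $R<\tau/100$. If $|y|\le\tau/25$, then $r\le r_*/2$ on $B$, and
\[
 \mI_B\les\tau^{-2a}\int_Br_y^{a-2}\,dz\les R^{1+a}\tau^{-2a}.
\]
If $|y|>\tau/25$, then $B$ subtends a solid angle $O(R^2/\tau^2)$ at $y$, and it meets each ray in a segment of length at most $2R$. The inner integral in \eqref{eq:polar} is therefore $O(\tau^{2a}R^{1-a})$. This gives $\mI_B\les R^{3-a}\tau^{-2}\le R^{1+a}\tau^{-2a}$.

For \eqref{eq:I3} we use bipolar coordinates, in which $dz=d^{-1}r_xr_y\,dr_x\,dr_y\,d\varphi$. On the domain of integration,
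\[
 (\tau-r_y)^2-r_x^2\ge2r_x(\tau-r_x-r_y).
\]
On $B$ we have $|r_x-|x||<R$ and $|r_y-|y||<R$. Integrating over these ranges, first in $r_x$, we find
\[
 \mI_B\les\frac1d\iint r_x^{1-a}r_y^{a-1}(\tau-r_x-r_y)_+^{-a}\,dr_x\,dr_y
 \les\frac{(|x|+R)^{1-a}R^{1-a}\cdot R\,(|y|+R)^{a-1}}{d}.
\]
Since $(|x|+R)/(|y|+R)\les R\la x\ra/\la y\ra$, this proves \eqref{eq:I3}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bumps}]
Choose $a<1$ with $a\ge\max(1-2\epsilon,\frac{1+\gamma}2)$. For $0<s<t$ put
\[
 \psi(s)=U(s,0)f,\qquad\psi^0(s)=U_0(s)f,\qquad\phi^0(s)=U_0(s-t)g .
\]
Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
 \la U(t,0)f,g\ra=\la U_0(t)f,g\ra-i\int_0^t\la V\psi(s),\phi^0(s)\ra\,ds .
\end{equation}
Apply \eqref{eq:bump} to whichever of $f,g$ has the larger scale. This shows that the first term is $O((h_1h_2)^{-1}(h_1+h_2+t)^{-1})$. That term also vanishes if $t\ge8$ and $d\le t/2$. It therefore satisfies \eqref{eq:bumps}.

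By finite speed of propagation, the integrand of the second term vanishes almost everywhere outside the causally convex set
\[
 \Sigma=\{(s,z):0<s<t,\ r_y<s+h_1,\ r_x<t-s+h_2\},
\]
which we may assume is nonempty. For the same reason, $\psi=\psi^0-i\mR(V\one_\Sigma\psi)$ on $\Sigma$. The closure of $\Sigma$ lies in the diamond with tips $P=(-2h_1,y)$ and $Q=(t+2h_2,x)$. By the Cauchy--Schwarz inequality and Proposition~\ref{prop:pert}, the second term of \eqref{eq:duhamel} is $O((J_1J_2)^{1/2})$, where
\[
 J_1=\|wA\psi^0\|_{L^2(\Sigma)}^2,\qquad J_2=\|w^{-1}A\phi^0\|_{L^2(\Sigma)}^2 .
\]

On the support of $\psi^0$, the variable $u=s+2h_1-r_y$ lies in $[h_1,3h_1]$. There we have
\[
 q(X-P)=u(u+2r_y)\les h_1(h_1+r_y),\qquad|\psi^0|\les h_1^{-2}(h_1+r_y)^{-1}.
\]
Put $\tau=t+2h_1+2h_2-u$. Then $q(Q-X)=(\tau-r_y)^2-r_x^2$, and $r_x+r_y<\tau$ in the diamond. Changing variables from $(s,z)$ to $(u,z)$ gives
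\begin{equation}\label{eq:J}
 J_1\les h_1^{a-3}\sup_{|\tau-t|\le3}\int_{r_x+r_y<\tau}A^2\,r_y^{a-2}\big((\tau-r_y)^2-r_x^2\big)^{-a}dz .
\end{equation}
By time reflection, the same bound holds for $J_2$, with $h_2$ in place of $h_1$ and with $x$ and $y$ interchanged.

If $t\le T$, we use case (L) and \eqref{eq:I1} to obtain
\[
 (J_1J_2)^{1/2}\les(h_1h_2)^{(a-3)/2}\le(h_1h_2)^{-1-\epsilon}.
\]
This proves the last assertion of the proposition. It also proves \eqref{eq:bumps} for $t\le8$.

For $t\ge8$ we use case (G) and the bound $A^2\les\sum_{R=1,2,4,\dots}R^{-\delta}\one_{\{|z|<R\}}$. The powers of $R$ in \eqref{eq:I2} and \eqref{eq:I3} are at most $2$, so the resulting sums converge. If $d\le t/2$, then $\tau\approx t$ and $d\le\frac45\tau$ in \eqref{eq:J}, and \eqref{eq:I2} gives
\[
 (J_1J_2)^{1/2}\les(h_1h_2)^{(a-3)/2}\,t^{-2a}\le(h_1h_2)^{-1-\epsilon}\,t^{-1-\gamma}.
\]
If $d>t/2$, we use \eqref{eq:I3}. The factors $(\la x\ra/\la y\ra)^{\pm(1-a)}$ cancel in the product, and
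\[
 (J_1J_2)^{1/2}\les(h_1h_2)^{-1-\epsilon}\,t^{-1}.
\]
In both cases \eqref{eq:bumps} follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:time} and \ref{thm:local}]
We may assume $\epsilon<1$. The convolution kernel $G$ of $\la\nabla\ra^{-1-\epsilon}$ satisfies $|G|+|z||\nabla G|\les|z|^{\epsilon-2}e^{-|z|/2}$. Take a partition of unity that is dyadic near the origin and of unit scale elsewhere. It gives $G=\sum_jc_jf_j$, where $f_j$ is a scalar $h_j$-bump at $y_j$ and
\[
 \sum_j|c_j|\,h_j^{-1-\epsilon/2}\la y_j\ra<\infty .
\]
The entries of the kernel of $\la\nabla\ra^{-1-\epsilon}U(t,0)\la\nabla\ra^{-1-\epsilon}$ are $\la U(t,0)G(\cdot-y)e_k,G(\cdot-x)e_l\ra$, where $e_k$ are the standard basis vectors. We apply Proposition~\ref{prop:bumps} with $\epsilon/2$ to each pair of terms, and use $\la x-y\ra\les\la x\ra\la y\ra$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wave}]
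Take the standard Dirac matrices, and define the $4\times4$ matrix functions
\[
 \psi_1=(\partial_tu)I-\alpha\cdot\nabla u,\qquad\psi_2=uI .
\]
The matrices $I,\alpha_1,\alpha_2,\alpha_3$ are linearly independent, so $u$ and $\nabla_{t,x}u$ are linear functions of $(\psi_1,\psi_2)$. Moreover,
\[
 (\partial_t+\alpha\cdot\nabla)\psi_1=(b\cdot\nabla_{t,x}u+cu)I,\qquad(\partial_t+\alpha\cdot\nabla)\psi_2=2(\partial_tu)I-\psi_1 .
\]
This is a system of the form \eqref{eq:dirac} with $N=32$, a bounded potential, and data $(fI,0)$. Theorem~\ref{thm:local} bounds $\la\nabla\ra^{-1-\epsilon/2}(u,\nabla u)$ in $L^\infty$ by the right side of the claimed estimate. To finish, write
\[
 \la\nabla\ra^{-\epsilon}u=\la\nabla\ra^{-2-\epsilon}(u-\operatorname{div}\nabla u),
\]
and note that $\la\nabla\ra^{-1-\epsilon/2}$ and $\nabla\la\nabla\ra^{-1-\epsilon/2}$ have integrable kernels.
\end{proof}

\section{Limiting absorption for discontinuous potentials}\label{sec:LAP}

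For the rest of the paper, $V=V(x)$ is self-adjoint and $|V|\le MA^2$, where $A=\la x\ra^{-\delta/2}$ and $\delta>2$. We keep the notation $\mV=A^{-2}V$. The uniform resolvent bound of \cite{EGG} assumes that $V$ is continuous, so we prove the version we need. We use the radial energy method of Cardoso and Vodev \cite{CV} and Datchev \cite{Dat}. See \cite{LSV} for its application to bounded magnetic potentials.

\begin{prop}\label{prop:LAP}
For every $0<\lambda_0\le1$,
\[
 \sup\big\{\|\la x\ra^{-1}(\mH-\lambda-i\beta)^{-1}\la x\ra^{-1}\|:\ \lambda\in\R,\ |\lambda|\ge\lambda_0,\ \beta>0\big\}<\infty .
\]
\end{prop}

Let $\tau\ge100$ be a parameter, and define $R$ by $R^{2/3}=6\tau^2/\lambda_0^2$. With $r=|x|$, put
\[
 \mu(r)=\frac r{1+r/R},\qquad p(r)=\frac{\tau}{(1+r)^{1/3}(1+r/R)},\qquad\phi(r)=\int_0^rp .
\]
The functions $\mu$ and $\phi$ are bounded. In this section $C$ denotes absolute constants, while $C_\tau$ may depend on $\tau$ and $\lambda_0$.

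\begin{lemma}\label{lem:carleman}
Let $|\lambda|\ge\lambda_0$ and $u\in H^2$, and suppose $(-\Delta-\lambda^2)u=f_1+f_2$ with $f_1\in L^{2,2/3}$ and $f_2\in L^2$. Then
\begin{equation}\label{eq:carleman}
 \int\mu'e^{2\phi}\big(|\nabla u|^2+(\lambda^2+p^2)|u|^2\big)dx\le\frac C\tau\|(1+r)^{2/3}e^\phi f_1\|^2+C_\tau\|f_2\|\,\|u\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\mu'=(1+r/R)^{-2}$ and $-p'/p=\frac1{3(1+r)}+\frac1{R+r}\le\frac2{1+r}$. We claim that
\begin{gather}
 2\mu/r-\mu'\ge\mu',\qquad\mu/p\le\tau^{-1}(1+r)^{4/3},\label{eq:w1}\\
 \big(\mu(\lambda^2+p^2)\big)'\ge\tfrac13\mu'(\lambda^2+p^2),\qquad\mu(p')^2/p\le\tfrac16\mu'(\lambda^2+p^2).\label{eq:w2}
\end{gather}
The bounds \eqref{eq:w1} are immediate. The first bound in \eqref{eq:w2} follows from
\[
 (\mu p^2)'\ge\mu'p^2\big(\tfrac13-3r/R\big),\qquad3p^2r/R\le3\tau^2R^{-2/3}=\lambda_0^2/2 .
\]
For the second, note that $\mu(p')^2/p\le4\tau(1+r)^{-4/3}\mu'$. The factor $4\tau(1+r)^{-4/3}$ is at most $16p^2/\tau$ when $r\le R$, and at most $\lambda_0^2/9$ when $r\ge R$.

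We may assume $u\in C_c^\infty$, by approximating $u$ in $H^2$ and keeping $f_1$ fixed. Regard $v=re^\phi u$ and $g_j=re^\phi f_j$ as functions of $r$ with values in $L^2(S^2)$, and denote the norm of that space by $|\cdot|$. The equation becomes
\[
 v''+(\lambda^2+p^2)v+r^{-2}\Delta_{S^2}v=2pv'+p'v-g_1-g_2 .
\]
Put $E=|v'|^2+(\lambda^2+p^2)|v|^2-r^{-2}|\nabla_{S^2}v|^2$. Then
\begin{multline*}
 (\mu E)'=(\mu'+4\mu p)|v'|^2+\big(\mu(\lambda^2+p^2)\big)'|v|^2\\
 +(2\mu/r-\mu')r^{-2}|\nabla_{S^2}v|^2+2\mu\Re\la p'v-g_1-g_2,v'\ra ,
\end{multline*}
and the integral of the left side over $(0,\infty)$ is zero. We use
\[
 2\mu|p'||v||v'|\le\mu p|v'|^2+\frac{\mu(p')^2}p|v|^2,\qquad2\mu|g_1||v'|\le\mu p|v'|^2+\frac\mu p|g_1|^2 ,
\]
together with \eqref{eq:w1} and \eqref{eq:w2}. The result is
\[
 \int_0^\infty\mu'\Big(|v'|^2+\tfrac16(\lambda^2+p^2)|v|^2+r^{-2}|\nabla_{S^2}v|^2\Big)dr\le\int_0^\infty\Big(\frac\mu p|g_1|^2+2\mu|g_2||v'|\Big)dr .
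\]
The right side is bounded by that of \eqref{eq:carleman}, since $\mu$, $\mu p$ and $\mu/r$ are at most $C_\tau$.

On the left side we use $re^\phi\partial_ru=v'-pv-v/r$. Hardy's inequality on the half-line, applied to $\sqrt{\mu'}\,v$, gives
\[
 \|\sqrt{\mu'}\,v/r\|\le2\|\sqrt{\mu'}\,v'\|+2R^{-1}\|\sqrt{\mu'}\,v\| .
\]
Since $R^{-1}\le|\lambda|$, the term $v/r$ is controlled, and \eqref{eq:carleman} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LAP}]
Let $F\in L^{2,1}$ and $\psi=(\mH-\lambda-i\beta)^{-1}F$. Put
\[
 k=|\lambda|+4\tau,\qquad u=(D_0+ik)^{-1}\psi,\qquad B=(D_0+\lambda)(D_0+ik)^{-1}.
\]
Then $u\in H^2$, $\|u\|_{H^1}\le C\|\psi\|$, and
\[
 (-\Delta-\lambda^2)u=B(F-V\psi)+i\beta B\psi .
\]
The weight $m=(1+r)^{2/3}e^\phi$ satisfies $|\nabla\log m|\le k/2$. Conjugation by $m$ therefore perturbs $D_0+ik$ by an operator of norm at most $k/2$, and $\|m(D_0+ik)^{-1}m^{-1}\|\le2/k$. Since $B=1+(\lambda-ik)(D_0+ik)^{-1}$, both $B$ and $mBm^{-1}$ have norm at most $C$.

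Let $Y$ denote the left side of \eqref{eq:carleman}. Lemma~\ref{lem:carleman} and the bound $|V|\le2M(1+r)^{-2}$ give
\begin{equation}\label{eq:Y}
 Y\le\frac{CM^2}\tau\|(1+r)^{-4/3}e^\phi\psi\|^2+C_\tau\big(\|\la x\ra F\|^2+\beta\|\psi\|^2\big).
\end{equation}
We have $|\psi|\le C|\nabla u|+k|u|$ and $\mu'\ge(1+r)^{-2}$. Considering $r\le R$ and $r\ge R$ separately shows that $k^2\le C(1+r)^{2/3}(\lambda^2+p^2)$. Also $k\le C_\tau|\lambda|$. Consequently,
\[
 \|(1+r)^{-4/3}e^\phi\psi\|^2\le CY,\qquad\|\la x\ra^{-1}\psi\|^2\le C_\tau Y .
\]
We fix $\tau$ so large that the first term on the right of \eqref{eq:Y} is at most $Y/2$. By self-adjointness,
\[
 \beta\|\psi\|^2=|\Im\la F,\psi\ra|\le\|\la x\ra F\|\,\|\la x\ra^{-1}\psi\| .
\]
It follows that $\|\la x\ra^{-1}\psi\|\les\|\la x\ra F\|$.
\end{proof}

For $\Im\lambda>0$, put
\begin{equation}\label{eq:laplace}
 R_0(\lambda)=(D_0-\lambda)^{-1}=i\int_0^\infty e^{i\lambda s}U_0(s)\,ds,\qquad G(\lambda)=AR_0(\lambda)A .
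\end{equation}
Between the dyadic shells $|x|\approx2^j$ and $|x|\approx2^k$, Huygens' principle restricts this integral to $s\les2^{\max(j,k)}$. Summing as in Corollary~\ref{cor:blocks}, we see that $G$ extends to a bounded, norm continuous function on $\Im\lambda\ge0$. The operator $G(\lambda)$ is compact for $\Im\lambda>0$ by Rellich's theorem, and hence also on the real axis. The resolvent identity gives, for $\Im\lambda>0$,
\begin{equation}\label{eq:BS}
 A(\mH-\lambda)^{-1}A=(1+G(\lambda)\mV)^{-1}G(\lambda),\qquad(1+G(\lambda)\mV)^{-1}=1-A(\mH-\lambda)^{-1}A\mV .
\end{equation}

\begin{corollary}\label{cor:LAP}
For each $\lambda_0>0$, the operator $1+G(\lambda)\mV$ has a uniformly bounded inverse on $\{\Im\lambda\ge0,\ |\Re\lambda|\ge\lambda_0\}$. The spectrum of $\mH$ is purely absolutely continuous away from zero. If zero is regular, then \eqref{eq:LED} holds.
\end{corollary}

\begin{proof}
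The first two claims follow from Proposition~\ref{prop:LAP}, \eqref{eq:BS} and the continuity of $G$.

Suppose that zero is regular and that $(1+G(0)\mV)\Phi=0$. By Hardy's inequality, $\psi=-D_0^{-1}A\mV\Phi$ belongs to $L^2$. It satisfies $A\psi=\Phi$ and $\mH\psi=0$, so $\Phi=0$. By the Fredholm alternative and continuity, $1+G(\lambda)\mV$ has a uniformly bounded inverse for $|\lambda|\le2\lambda_0$, if $\lambda_0$ is small. For $\Im\lambda\ge\lambda_0$ the resolvent is trivially bounded. Hence $A(\mH-\lambda)^{-1}A$ is bounded uniformly on the upper half-plane. We obtain \eqref{eq:LED} by applying Plancherel's theorem in time to $e^{-\beta t}\mR_VF$ and letting $\beta\to0^+$.
\end{proof}

\section{Dispersive bounds when zero is regular}\label{sec:reg}

The operators $\la\mH\ra^s$ and $\la\nabla\ra^s$ need not be comparable when $V$ is rough. We therefore pass from bumps to functions of $\mH$ by a direct argument. Fix $0\le\gamma<1$, and write $\|\cdot\|_{(\gamma)}$ for the norm from $L^{1,\gamma}$ to $L^{\infty,-\gamma}$. For $0<h\le1$ and $\varphi\in C_c^\infty(\R)$ supported in $[-2,2]$, put
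\[
 S(t)=e^{-it\mH}\varphi(h\mH),\qquad m(t)=(h+|t|)\la t\ra^\gamma .
\]
For $\theta\in C_c^\infty(\R)$ and all real $s$, we have
\begin{equation}\label{eq:convolve}
 e^{-it\mH}\theta(h\mH)=\frac1{2\pi}\int\widehat\theta(s)\,e^{-i(t-hs)\mH}\,ds,\qquad m(t)\les\la s\ra^2\,m(t-hs).
\end{equation}
Thus composition with $\theta(h\mH)$ preserves bounds of the form $K/m(t)$.

\begin{lemma}\label{lem:bernstein}
There is $0<\kappa\le1$, independent of $h$ and $\varphi$, with the following property. Suppose that
\[
 |\la S(t)f,g\ra|\le K\la x\ra^\gamma\la y\ra^\gamma/m(t)
\]
for all $t,x,y$ and all $\kappa h$-bumps $f$ at $y$ and $g$ at $x$. Then $\|S(t)\|_{(\gamma)}\les K/m(t)$.
\end{lemma}

\begin{proof}
For $\Lambda>0$ and a family of operators $W(t)$, let
\[
 N(W)=\sup_t\,\min(m(t),\Lambda)\,\|W(t)\|_{(\gamma)} .
\]
We first check that $N(S)<\infty$. If $\psi$ is in the domain of $\mH^2$, then $\psi$ and $\mH\psi$ lie in $H^1\subset L^6$. Hence $D_0\psi\in L^6$, and $\psi\in L^\infty$. So compactly supported functions of $\mH$ map $L^2$ to $L^\infty$, and by duality they map $L^1$ to $L^2$. It follows that $S(t)$ is bounded from $L^1$ to $L^\infty$ uniformly in $t$.

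Let $J$ be convolution with a smooth radial mollifier supported in $|x|\le\kappa h$. The hypothesis gives $N(JSJ)\les K$. Write
\[
 1-J=D_0E=ED_0,\qquad E=D_0(-\Delta)^{-1}(1-J).
\]
By Newton's theorem, the kernel of $E$ is supported in $|x|\le\kappa h$, and it is $O(|x|^{-2})$. Therefore $E$ has norm $O(\kappa h)$ on $L^{1,\gamma}$ and on $L^{\infty,-\gamma}$.

Take $\theta\in C_c^\infty$ with $\theta(\lambda)=\lambda$ on $[-2,2]$, so that $\mH S=S\mH=h^{-1}\theta(h\mH)S$. The inequality in \eqref{eq:convolve} also holds for $\min(m,\Lambda)$. Hence
\[
 N(S\mH)\les h^{-1}N(S),\qquad N(\mH SJ)\les h^{-1}N(SJ).
\]
The identities $S=SJ+S(\mH-V)E$ and $SJ=JSJ+E(\mH-V)SJ$ now give
\[
 N(S)\le N(SJ)+C\kappa(1+M)N(S),\qquad N(SJ)\le N(JSJ)+C\kappa(1+M)N(SJ).
\]
For $\kappa$ small we conclude that $N(S)\le4N(JSJ)\les K$. Finally, we let $\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} i)]
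By Corollary~\ref{cor:LAP}, we have $P_{ac}=1$ and Proposition~\ref{prop:bumps} applies. Taking adjoints covers negative times. Thus, for $\kappa h$-bumps and all $t$,
\[
 |\la e^{-it\mH}f,g\ra|\les h^{-2-\epsilon/2}\la x\ra^\gamma\la y\ra^\gamma/m(t).
\]
By \eqref{eq:convolve} the same bound holds for $S(t)$. Lemma~\ref{lem:bernstein} then gives
\begin{equation}\label{eq:dyadic}
 \|e^{-it\mH}\varphi(h\mH)\|_{(\gamma)}\les h^{-2-\epsilon/2}(h+|t|)^{-1}\la t\ra^{-\gamma},
\end{equation}
uniformly for $\varphi$ in bounded subsets of $C_c^\infty$. Now write
\begin{equation}\label{eq:LP}
 \la\lambda\ra^{-2-\epsilon}=\sum_{j\ge0}2^{-j(2+\epsilon)}\varphi_j(2^{-j}\lambda).
\end{equation}
Here the $\varphi_j$ are supported in $[-2,2]$, are bounded in $C_c^\infty$, and vanish on $[-\frac12,\frac12]$ for $j\ge1$. Summing \eqref{eq:dyadic} with $h=2^{-j}$ proves the claim.
\end{proof}

\section{Dispersive bounds when zero is not regular}\label{sec:eval}

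We now assume $\delta>3$ and take $\gamma=0$. For low energies we use the following result, which does not assume that $V$ is continuous.

\begin{theorem}[{\cite[Theorem 1.1 and Proposition 5.1]{GLLRS}}]\label{thm:low}
Let $V$ be self-adjoint with $|V(x)|\les\la x\ra^{-\delta}$ for some $\delta>3$. If $\chi$ is a smooth even cut-off to a sufficiently small neighborhood of zero, then
\[
 \|e^{-it\mH}\chi(\mH)P_{ac}\|_{L^1\to L^\infty}\les\la t\ra^{-1}.
\]
\end{theorem}

The remaining energies are covered by the next proposition.

\begin{prop}\label{prop:high}
Fix $\lambda_0>0$ and $\epsilon>0$. If $\varphi\in C_c^\infty$ is supported in $\lambda_0\le|\lambda|\le2$ and $0<h\le1$, then
\[
 \|e^{-it\mH}\varphi(h\mH)\|_{L^1\to L^\infty}\les h^{-2-\epsilon}(h+|t|)^{-1},
\]
uniformly for $\varphi$ in bounded subsets of $C_c^\infty$.
\end{prop}

A zero eigenvalue destroys local energy decay, so Proposition~\ref{prop:bumps} does not apply directly. We restore local energy decay by adding a damping term, and then remove the damping by analyticity.

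For $\zeta\in\C$, put $V_\zeta=V-i\zeta A^2$ and $\mV_\zeta=\mV-i\zeta$. By Corollary~\ref{cor:LAP} and a Neumann series, there is $\rho>0$ such that $(1+G(\lambda)\mV_\zeta)^{-1}$ is uniformly bounded for $|\zeta|\le\rho$, $\Im\lambda\ge0$ and $|\Re\lambda|\ge\lambda_0$. It is holomorphic in $\zeta$.

Let $f,g$ be $\kappa h$-bumps, with $\kappa$ as in Lemma~\ref{lem:bernstein}. Define
\[
 n_\zeta(\lambda)=\big\la\mV_\zeta(1+G(\lambda)\mV_\zeta)^{-1}AR_0(\lambda)f,\ AR_0(\lambda)^*g\big\ra,\qquad
 k(\zeta)=\int_\R e^{-it\lambda}\varphi(h\lambda)\,n_\zeta(\lambda)\,d\lambda .
\]
For real $\zeta\ge0$ and $\Im\lambda>0$, the resolvent identity gives
\begin{equation}\label{eq:resid}
 \la(D_0+V_\zeta-\lambda)^{-1}f,g\ra=\la R_0(\lambda)f,g\ra-n_\zeta(\lambda).
\end{equation}

\begin{lemma}\label{lem:two bounds}
The function $k$ is holomorphic in $|\zeta|<\rho$. For every $0<\eta<\rho$,
\begin{align}
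 |k(\zeta)|&\le Ch^{-4}(h+|t|)^{-1},&&|\zeta|\le\rho,\label{eq:crude}\\
 |k(\zeta)|&\le C_\eta h^{-2-\epsilon/2}(h+|t|)^{-1},&&\zeta\in[\eta,\rho].\label{eq:fine}
\end{align}
The constants are independent of $h,t,f,g$.
\end{lemma}

\begin{proof}
Let $f$ be centered at $y$. By \eqref{eq:bump} and \eqref{eq:laplace}, for $\Im\lambda\ge0$,
\[
 |R_0(\lambda)f(x)|\les h^{-1}|x-y|^{-1},\qquad|\partial_\lambda R_0(\lambda)f(x)|\les h^{-1}.
\]
Since $\delta>3$, it follows that $AR_0(\lambda)f$ and its $\lambda$ derivative are $O(h^{-1})$ in $L^2$. The same holds for $AR_0(\lambda)^*g$. In particular, $n_\zeta$ is continuous up to the real axis and $k$ is holomorphic.

The kernel of $R_0(\lambda)$ is $(D_0+\lambda)e^{i\lambda r}/(4\pi r)$, where $r$ is the distance between the two points. For real $\lambda$, its $\lambda$ derivative is $O(r^{-1}+|\lambda|)$. Hence $\partial_\lambda G(\lambda)$ has Hilbert--Schmidt norm $O(\la\lambda\ra)$. We conclude that $|n_\zeta|+|\partial_\lambda n_\zeta|\les h^{-3}$ on the support of $\varphi(h\,\cdot)$. Estimating $k$ directly, and again after one integration by parts, proves \eqref{eq:crude}.

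Now let $\zeta\in[\eta,\rho]$, and let $U_\zeta(s)$ be the evolution with potential $V_\zeta$. By Lemma~\ref{lem:examples}, local energy decay holds with $C_0=1/\eta$. Proposition~\ref{prop:bumps} therefore gives
\[
 |\la U_\zeta(s)f,g\ra|\le C_\eta h^{-2-\epsilon/2}(h+s)^{-1},\qquad s\ge0 .
\]
For $\beta>0$,
\begin{multline*}
 \int_\R e^{-it\lambda}\varphi(h\lambda)\la(D_0+V_\zeta-\lambda-i\beta)^{-1}f,g\ra\,d\lambda\\
 =\frac ih\int_0^\infty\widehat\varphi\Big(\frac{t-s}h\Big)e^{-\beta s}\la U_\zeta(s)f,g\ra\,ds .
\end{multline*}
The right side is bounded as in \eqref{eq:fine}, uniformly in $\beta$. By \eqref{eq:bump}, the same bound holds with $V_\zeta$ replaced by $0$. Subtracting the two, using \eqref{eq:resid}, and letting $\beta\to0^+$ proves \eqref{eq:fine}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Let $\omega$ be the harmonic measure of the slit $[\eta,\rho)$, seen from $0$, in the slit disk $\{|\zeta|<\rho\}\setminus[\eta,\rho)$. By the two constants theorem \cite{Ran} and Lemma~\ref{lem:two bounds},
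\[
 |k(0)|\le\big(C_\eta h^{-2-\epsilon/2}\big)^{\omega}\big(Ch^{-4}\big)^{1-\omega}(h+|t|)^{-1}.
\]
Beurling's estimate \cite{Ran} gives $1-\omega\les(\eta/\rho)^{1/2}$. We may therefore fix $\eta$, depending on $\epsilon$ but not on $h$, so that $|k(0)|\les h^{-2-\epsilon}(h+|t|)^{-1}$.

Adding back the free term in \eqref{eq:resid}, we obtain the same bound for
\[
 \int_\R e^{-it\lambda}\varphi(h\lambda)\la(\mH-\lambda-i0)^{-1}f,g\ra\,d\lambda .
\]
Taking complex conjugates and interchanging $f$ and $g$ gives the bound with $\lambda-i0$ in place of $\lambda+i0$. By Stone's formula, it holds for $\la e^{-it\mH}\varphi(h\mH)f,g\ra$. Lemma~\ref{lem:bernstein} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} ii)]
In \eqref{eq:LP}, split $\varphi_0=\chi\varphi_0+(1-\chi)\varphi_0$, with $\chi$ as in Theorem~\ref{thm:low}. That theorem and \eqref{eq:convolve} control the term $\chi\varphi_0$. All other terms are supported away from zero, where $P_{ac}$ acts as the identity by Corollary~\ref{cor:LAP}. We apply Proposition~\ref{prop:high} to them with $\epsilon/2$ in place of $\epsilon$, and sum over $j$.
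\end{proof}

\end{document}
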